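\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{\sc On the size of the set $A/(A+1)$\\ for sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A\subset\mathbb{Z}\setminus\{0,-1\}$ be a finite set with
$|A|\ge 2.$ We prove that
$$
|A/(A+1)|\gg \frac{|A|^2}{(\log|A|)^3},\qquad
|A/A|+|(A+1)/(A+1)|\gg \frac{|A|^2}{(\log|A|)^3}.
$$
Nothing is assumed about the size or the prime factors of the
elements of $A.$ The exponent $2$ is best possible, and for sets of
real numbers both bounds fail by a power of $|A|.$ For products we
deduce that
$$
|A(A+1)|\gg \frac{|A|^{3/2}}{(\log|A|)^{3/2}}.
$$
The proof is elementary and uses the larger sieve in place of
incidence geometry.
\end{abstract}

\section{Introduction}

For finite sets $A,B$ of non-zero numbers, let $AB$ and $A/B$ be the
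sets of all products $ab$ and all quotients $a/b$ with $a\in A,$
$b\in B.$ Erd\H{o}s and Szemer\'edi~\cite{ES} conjectured that
$$
|A+A|+|AA|\ge |A|^{2-o(1)}
$$
for sets of integers. A companion problem asks whether a shift
destroys multiplicative structure to the same extent. That is, one
asks whether quantities such as
$$
|A(A+1)|,\qquad |A/(A+1)|,\qquad |A/A|+|(A+1)/(A+1)|
$$
are always at least $|A|^{2-o(1)}.$

Garaev and Shen~\cite{GS} obtained explicit bounds for this problem
in prime fields. For finite sets
$A,B,C\subset\mathbb{R}\setminus\{0,-1\}$ they proved that
\begin{equation}
\label{eqn:GS} |AB|\cdot|(A+1)C|\gg |A|^{3/2}|B|^{1/2}|C|^{1/2},
\end{equation}
which gives the exponent $5/4$ for each of the three quantities.
Jones and Roche-Newton~\cite{JR} raised the exponent for products to
$24/19,$ and Stevens and Warren~\cite{SW} raised it to $49/38.$ The
quotient set was studied in prime fields by Hart, Li and
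Shen~\cite{HLS}. Using Lewko's incidence theorem~\cite{Lew},
Zhi~\cite{Zhi} recently showed that
\begin{equation}
\label{eqn:known} \min\bigl\{|A(A+1)|,\,|A/(A+1)|\bigr\}\ge
|A|^{49/38-o(1)}
\end{equation}
in every field, provided that $|A|\le p^{1/2}$ in characteristic $p.$
For rational sets, Hanson, Roche-Newton and
Zhelezov~\cite{HRZ1, HRZ2} obtained strong results when $|AA|$ is
close to $|A|,$ or when the number of factors is large.

In the other direction, Bloom, Sawin, Schildkraut and
Zhelezov~\cite{BSSZ} disproved the sum-product conjecture for real
numbers. Roche-Newton, Schildkraut and Warren~\cite{RSW} then found
arbitrarily large real sets with $|A(A+1)|\ll|A|^{2-c},$ where $c>0.$
These examples lie in number fields of growing degree, so they say
nothing about sets of integers. Our first result settles the problem
for quotients of integers.

\begin{theorem}
\label{thm:main} Let $A\subset\mathbb{Z}\setminus\{0,-1\}$ be finite,
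$|A|\ge 2.$ Then
$$
|A/(A+1)|\gg \frac{|A|^2}{(\log|A|)^3}
$$
and
$$
|A/A|+|(A+1)/(A+1)|\gg \frac{|A|^2}{(\log|A|)^3}.
$$
\end{theorem}

The implied constants in our theorems are absolute and effective.
Theorem~\ref{thm:main} is a special case of a statement about two
unrelated sets. Let $\tau(r)$ be the number of positive divisors
of~$r.$

\begin{theorem}
\label{thm:two} Let $r,s$ be non-zero integers, and let
$A\subset\mathbb{Z}\setminus\{0,-r\}$ and
$B\subset\mathbb{Z}\setminus\{0,-s\}$ be finite and non-empty. Then
$$
|A/B|+|(A+r)/(B+s)|\gg
\frac{|A|\cdot|B|}{\tau(r)\tau(s)\log^3(2|A||B|)}.
$$
\end{theorem}

Thus, for fixed $r$ and $s,$ the grid $A\times B$ is seen in almost
the maximal number of directions from one of the points $(0,0)$ and
$(-r,-s).$ To obtain Theorem~\ref{thm:main}, let $r=s=1.$ The choice
$B=A$ gives its second bound. The choice $B=-(A+1)$ gives the first,
because then $A/B=-A/(A+1)$ and $(A+1)/(B+1)=-(A+1)/A$ have the same
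cardinality.

The exponent $2$ in Theorem~\ref{thm:main} clearly cannot be
increased. Moreover, the construction of~\cite{BSSZ, RSW} shows that
$\mathbb{Z}$ cannot be replaced by the ring of real algebraic
integers. In a totally real field of degree $d,$ let $\mathcal{B}(X)$
be the set of algebraic integers all of whose conjugates lie in
$[-X,X];$ it has at most $(2X+1)^d$ elements. By~\cite{RSW} there is
an absolute constant $C_0$ with the following property. For every $T$
there are $X\ge 1$ and totally real fields of arbitrarily large
degree $d$ which contain a set of units
$G=G^{-1}\subset\mathcal{B}(X)$ and a set $P\subset\mathcal{B}(2X)$
with
$$
|G|\ge T^d,\qquad |GG|\le C_0^d|G|,\qquad |P|\ge (X/C_0)^d,\qquad
|GP|=|G||P|.
$$
Put $A=GP$ and $T=98C_0^3.$ Since $gx+1=g(x+g^{-1}),$ both $A$ and
$A+1$ lie in $G\cdot\mathcal{B}(3X).$ Hence each quotient set in
Theorem~\ref{thm:main} has at most
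$$
|GG|(7X)^{2d}\le (49C_0^3)^d\frac{|A|^2}{|G|}\le 2^{-d}|A|^2
$$
elements. As $|A|\le(5X)^{2d},$ this is at most $|A|^{2-c}$ for an
absolute $c>0.$

Theorem~\ref{thm:main} also has a consequence for the product sets
in~\eqref{eqn:GS}.

\begin{theorem}
\label{thm:prod} Let $A\subset\mathbb{Z}\setminus\{0,-1\}$ be finite,
$|A|\ge 2,$ and let $B,C$ be non-empty finite sets of non-zero
complex numbers. Then
$$
\frac{|AB|^2}{|B|}+\frac{|(A+1)C|^2}{|C|}\gg
\frac{|A|^2}{(\log|A|)^3}.
$$
\end{theorem}

With $B=A+1$ and $C=A$ this becomes
$$
|A(A+1)|\gg \frac{|A|^{3/2}}{(\log|A|)^{3/2}}.
$$
So for sets of integers the exponent $49/38=1.289\ldots$
in~\eqref{eqn:known} can be replaced by $2$ for quotients and by
$3/2$ for products. Our method does not reach the exponent $2$ for
products, and it gives nothing new for general subsets of
$\mathbb{R}$ or of a prime field. A proof of the conjectures of Vojta
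and Bombieri--Lang has just been announced~\cite{OA}, and statements
of that strength may well give bounds $|A|^{2-\varepsilon}$ in
problems of this kind. We have not examined that work and do not
use it.

The idea behind Theorem~\ref{thm:two}, for $r=s=1,$ is as follows. If
$a/b=a'/b',$ then the numerator and the denominator of the reduced
fraction $a/a'$ divide $\gcd(a,b)$ and $\gcd(a',b').$ Their
difference is divisible by $\gcd(a+1,a'+1)$ and by $\gcd(b+1,b'+1).$
If $A/B$ is small, this forces $\gcd(a,b)$ to be larger on average
than $\gcd(a+1,b+1).$ If $(A+1)/(B+1)$ is small, the reverse holds.

We make this comparison by a weighted form of Gallagher's larger
sieve~\cite{Gal}. The sieve does not see prime powers that divide
only a few elements, and we control these by splitting the sets
according to $p$-adic valuations. Such splittings were used in the
sum-product problem by Chang~\cite{Ch}, Bourgain and Chang~\cite{BC},
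and P\'alv\"olgyi and Zhelezov~\cite{PZ}. The place of each cut is
chosen by the region growing argument from graph partitioning;
see~\cite{LR}.

\section{Proof of Theorem~\ref{thm:two}}

Throughout, $p$ is a prime, $v_p$ is the $p$-adic valuation,
$q=p^j$ with $j\ge1$ is a prime power, and $\Lambda(q)=\log p.$ We
write $x_+=\max\{x,0\}.$

We begin with the sieve. Its right-hand side involves each of the
numbers $t_j,$ and not only the largest one. This matters because
they may be of very different sizes.

\begin{lemma}
\label{lem:sieve} Let $t_1<\dots<t_m$ and $W$ be positive integers.
Let $N(q,x)$ be the number of $j$ with $t_j\equiv x\pmod q.$ Then
$$
\sum_q\Lambda(q)\sum_{x \bmod q}
\Bigl(\frac{N(q,x)^2}{m+W}-\frac{N(q,x)}{W}\Bigr)_+\le
\sum_{j=1}^m\log t_j.
$$
\end{lemma}

\begin{proof}
We average over intervals, as in van der Corput's inequality. Let $I$
run over the $m+W-1$ intervals of $W$ consecutive integers that meet
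$[1,m].$ Fix $q$ and $x,$ put $N=N(q,x),$ and let $N_I$ count the
$j\in I\cap[1,m]$ with $t_j\equiv x\pmod q.$ Then $\sum_I N_I=WN,$
and by the Cauchy--Schwarz inequality
$$
\sum_I N_I(N_I-1)\ge W^2\Bigl(\frac{N^2}{m+W}-\frac{N}{W}\Bigr)_+ .
$$
Multiply by $\Lambda(q)$ and sum over $q$ and $x.$ Two indices $h<j$
lie together in $(W-(j-h))_+$ intervals, so the left-hand side
becomes
$$
2\sum_{h<j}\bigl(W-(j-h)\bigr)_+\log(t_j-t_h)\le
W^2\sum_{j=1}^m\log t_j .
$$
The lemma follows on dividing by $W^2.$
\end{proof}

Next we normalize the sets. At the cost of a factor $3\tau(r)$ in
$|A|,$ we may assume that $\gcd(a,r),$ the sign of $a$ and the sign
of $a+r$ do not depend on $a\in A.$ Dividing $A$ and $r$ by this
common divisor does not change the cardinalities of the quotient
sets, so we may assume that $\gcd(a,r)=1.$ We do the same with $B$
and $s.$ For $a\in A$ and $b\in B$ put
$$
a_0=|a|,\quad a_1=|a+r|,\qquad b_0=|b|,\quad b_1=|b+s|.
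$$
Then $\gcd(a_0,a_1)=\gcd(b_0,b_1)=1.$ Since the signs are constant,
\begin{equation}
\label{eqn:diff} |a_0-a'_0|=|a_1-a'_1|=|a-a'|\qquad (a,a'\in A),
\end{equation}
and the same holds in $B.$

For $i\in\{0,1\},$ partition $A\times B$ according to the value of
$a_i/b_i,$ and call the parts {\it $i$-lines}. If $(a,b)$ and
$(a',b')$ lie on one $i$-line, then
\begin{equation}
\label{eqn:line} v_p(a_i)-v_p(a'_i)=v_p(b_i)-v_p(b'_i)
\end{equation}
for every $p.$ We fix the parameters
$$
L=\log_2(2|A||B|),\qquad \varepsilon=\frac1{100},\qquad
\delta=\frac{\varepsilon^2}{L},\qquad
R=\Bigl\lceil\frac{L}{\delta}\Bigr\rceil,
$$
$$
\eta=\frac{\varepsilon\delta}{R+1},\qquad
W=\Bigl\lceil\frac1{\varepsilon\eta}\Bigr\rceil,\qquad
M=\frac{W}{\varepsilon}.
$$
Since $M\ll L^3,$ it is enough to derive a contradiction from the
assumption
\begin{equation}
\label{eqn:assume} |A/B|+|(A+r)/(B+s)|\le
\frac{\varepsilon^2|A||B|}{M}.
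\end{equation}
The left-hand side is the total number of $0$-lines and $1$-lines.

Given $A'\subset A$ and $B'\subset B,$ let $k_i(p)$ be the least
integer $k\ge0$ such that
$$
\#\{a\in A':\, v_p(a_i)>k\}\le\delta|A|,\qquad
\#\{b\in B':\, v_p(b_i)>k\}\le\delta|B|.
$$
The next lemma allows us to bound the variation of $v_p$ along a line
in terms of $k_i(p).$ In particular, the valuation at a prime that
divides few elements will be constant on each line.

\begin{lemma}
\label{lem:reg} Assume~\eqref{eqn:assume}. There are non-empty sets
$A'\subset A,$ $B'\subset B$ and sets $E_0,E_1\subset A'\times B'$
with the following properties for $i=0,1.$
\begin{itemize}
\item[\rm (i)] Every $a\in A'$ occurs in at least
$(1-\varepsilon)|B'|$ pairs of $E_i,$ and every $b\in B'$ occurs in
at least $(1-\varepsilon)|A'|$ pairs of $E_i.$
\item[\rm (ii)] Every $i$-line that meets $E_i$ contains at least $M$
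pairs of $E_i.$
\item[\rm (iii)] If $(a,b),(a',b')\in E_i$ lie on one $i$-line, then
for every prime $p$
$$
|v_p(a_i)-v_p(a'_i)|\le (R+1)^2k_i(p),
$$
where $k_i(p)$ refers to the sets $A',B'.$
\end{itemize}
\end{lemma}

\begin{proof}
We start with $A'=A,$ $B'=B,$ $E_0=E_1=A\times B$ and shrink these
sets step by step, treating $A$ and $B$ as disjoint. For each $i$ we
also keep a partition of $A'$ and a partition of $B',$ whose parts we
call {\it $i$-cells}. At the start each partition has one part. The
following property will hold at all times.
\begin{itemize}
\item[$(*)$] If $(a,b),(a',b')\in E_i$ lie on one $i$-line, then
$a,a'$ lie in one $i$-cell and $b,b'$ lie in one $i$-cell.
\end{itemize}
We shall {\it delete pairs} from $E_i$ and {\it remove elements} from
$A'$ or $B'.$ A removed element leaves its cells. The pairs that
contain it leave $E_0$ and $E_1,$ but are not counted as deleted.
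Neither action can violate $(*).$ We perform the following four
operations, in any order, for as long as one of them is possible.

\medskip

{\it Operation 1.} If an $i$-line meets $E_i$ but contains fewer than
$M$ of its pairs, delete these pairs from $E_i.$

\medskip

{\it Operation 2.} If $a\in A'$ and, for some $i,$ there are more
than $\varepsilon|B|/2$ elements $b\in B'$ with $(a,b)\notin E_i,$
remove $a.$ Likewise, remove $b\in B'$ if, for some $i,$ there are
more than $\varepsilon|A|/2$ elements $a\in A'$ with
$(a,b)\notin E_i.$

\medskip

The other two operations split a cell. Fix $i$ and $p,$ write
$v(x)=v_p(x_i),$ and let $k=k_i(p)$ be computed for the current sets
$A',B'.$ For an $i$-cell $U,$ let $\mu(U)$ be the least median of $v$
on $U.$ Thus each of the inequalities $v\le\mu(U)$ and $v\ge\mu(U)$
holds on at least half of $U.$ We describe the operations for a cell
$U\subset A'$ with median $\mu=\mu(U).$ They apply equally to cells
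of $B',$ with the roles of the two sets exchanged.

\medskip

{\it Operation 3.} Suppose that $v(a)>\mu+Rk$ for some $a\in U.$ Let
$n_j$ be the number of elements of $U$ with $v>\mu+jk.$ We have
$n_R\ge1$ and $(1+\delta)^R\ge2^L>n_0,$ so
$n_j\le(1+\delta)n_{j+1}$ for some $0\le j<R.$ Put
$$
U_1=\{a\in U:\, v(a)>\mu+(j+1)k\},\qquad
U_2=\{a\in U:\, v(a)\le\mu+jk\}.
$$
These sets are disjoint and non-empty, and
\begin{equation}
\label{eqn:split} |U_1|\le |U|/2,\qquad
|U\setminus(U_1\cup U_2)|\le\delta|U_1|.
\end{equation}
Let $B^*=\{b\in B':\, v(b)>k\},$ so that $|B^*|\le\delta|B|.$ Remove
the elements of $U\setminus(U_1\cup U_2),$ replace $U$ by the two
cells $U_1,U_2,$ and delete from $E_i$ its pairs in $U_1\times B^*.$

To check $(*),$ suppose that $(a,b),(a',b')\in E_i$ lay on one
$i$-line before the operation, with $a\in U_1$ and $a'\in U_2.$
By~\eqref{eqn:line},
$$
v(b)\ge v(b)-v(b')=v(a)-v(a')>k.
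$$
So $b\in B^*,$ and the pair $(a,b)$ has been deleted.

\medskip

{\it Operation 4.} Suppose that, for these $i$ and $p,$ Operation 3
applies to no cell of $A'$ or $B'.$ Put $w=(R+1)k,$ and suppose that
$v(a)<\mu-Rw$ for some $a\in U.$ As above, there is $0\le j<R$ such
that the sets
$$
U_1=\{a\in U:\, v(a)<\mu-(j+1)w\},\qquad
U_2=\{a\in U:\, v(a)\ge\mu-jw\}
$$
are disjoint and non-empty and satisfy~\eqref{eqn:split}. This time
let $B^*$ be the union of the $i$-cells $V\subset B'$ with
$\mu(V)>k.$ We have $v>k$ on at least half of each such cell, so
$|B^*|\le2\delta|B|.$ Again remove the elements of
$U\setminus(U_1\cup U_2),$ replace $U$ by $U_1,U_2,$ and delete from
$E_i$ its pairs in $U_1\times B^*.$

To check $(*),$ let $(a,b),(a',b')$ be as before, with $a\in U_1$ and
$a'\in U_2.$ Since $(*)$ held before the operation, $b$ and $b'$ lie
in one $i$-cell $V.$ By~\eqref{eqn:line},
$v(b')\ge v(a')-v(a)>w.$ Operation 3 does not apply to $V,$ so
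$$
\mu(V)\ge v(b')-Rk>k.
$$
Hence $b\in B^*,$ and the pair $(a,b)$ has been deleted.

\medskip

Cells never grow, and in a split the cell of each element of $U_1$
shrinks at least by half. So for each $i$ an element of $A$ belongs
to the part $U_1$ in at most $\log_2|A|$ splits, however many primes
are involved. Summing over all splits of cells of $A',$ for both
values of $i,$ we get
\begin{equation}
\label{eqn:halving} \sum|U_1|\le2|A|\log_2|A|,
\end{equation}
and similarly for $B.$ In particular there are finitely many splits.
Operations 1 and 2 shrink finite sets, so the process stops.

We now count the losses. By~\eqref{eqn:halving}, the splits delete at
most
$$
4\delta|A||B|(\log_2|A|+\log_2|B|)\le4\varepsilon^2|A||B|
$$
pairs. Operation 1 is applied at most once to each line, so
by~\eqref{eqn:assume} it deletes at most $\varepsilon^2|A||B|$ pairs.
An element of $A$ removed by Operation 2 occurs in more than
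$\varepsilon|B|/2$ deleted pairs, so there are at most
$10\varepsilon|A|$ such elements. By~\eqref{eqn:split}
and~\eqref{eqn:halving}, the splits remove at most
$2\delta L|A|=2\varepsilon^2|A|$ elements of $A.$ Therefore at the
end $|A'|\ge|A|/2,$ and in the same way $|B'|\ge|B|/2.$

Properties (i) and (ii) now hold because Operations 2 and 1 are no
longer possible. Operations 3 and 4 are not possible either, so for
all $i$ and $p$ we have
$$
\mu(U)-R(R+1)k\le v\le\mu(U)+Rk
$$
on every $i$-cell $U.$ Together with $(*)$ this gives (iii).
\end{proof}

We now apply Lemma~\ref{lem:sieve} to the sets given by
Lemma~\ref{lem:reg}. Let $\alpha_i(q)$ be the proportion of
$a\in A'$ with $q\mid a_i,$ and let $\beta_i(q)$ be the proportion of
$b\in B'$ with $q\mid b_i.$ Then
$$
u_i(q)=\alpha_i(q)+\beta_i(q)-\alpha_i(q)\beta_i(q)
$$
is the proportion of pairs in $A'\times B'$ with $q\mid a_i$ or
$q\mid b_i.$ Define the finite sets and sums
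$$
Q_i=\{q:\, u_i(q)\ge\eta\},\qquad
S_i=\sum_{q\in Q_i}\Lambda(q)u_i(q)^2.
$$
If $1\le j\le k_i(p),$ then the minimality of $k_i(p)$ gives
$u_i(p^j)>\delta\ge\eta.$ Hence
\begin{equation}
\label{eqn:Sk} S_i\ge\delta^2\sum_p k_i(p)\log p.
\end{equation}
We claim that
\begin{equation}
\label{eqn:claim} 0.46\,S_{1-i}\le0.36\,S_i\qquad (i=0,1).
\end{equation}

Fix $i,$ and let $\ell$ be a non-empty intersection of $E_i$ with an
$i$-line. Let $g$ be the greatest common divisor of the numbers
$a_i,$ and $h$ that of the numbers $b_i,$ over all $(a,b)\in\ell.$
Since $a_i/b_i$ is constant on $\ell,$ we can attach to each pair in
$\ell$ the positive integer
$$
t=t(a,b)=a_i/g=b_i/h.
$$
Different pairs in $\ell$ have different values of $t.$ The number
$t$ divides both $a_i$ and $b_i,$ and by (iii)
\begin{equation}
\label{eqn:vt} v_p(t)\le(R+1)^2k_i(p).
\end{equation}

Suppose that $(a,b),(a',b')\in\ell$ have values $t,t',$ and that $q$
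divides $a_{1-i}$ and $a'_{1-i}.$ By~\eqref{eqn:diff}, $q$ divides
$a_i-a'_i=g(t-t').$ Also $q$ is coprime to $a_i=gt.$ So
$t\equiv t'\not\equiv0\pmod q.$ The same argument applies to the
second coordinates.

Let $e_\ell(q)$ be the number of pairs in $\ell$ with
$q\mid a_{1-i}$ or $q\mid b_{1-i}.$ We have just seen that their
values of $t$ lie in at most two residue classes modulo $q,$ neither
of which is zero. Let $f_\ell(q)$ be the number of pairs in $\ell$
with $q\mid t.$

Apply Lemma~\ref{lem:sieve} to the values of $t$ on $\ell.$ Keep only
the zero class for $q\in Q_i,$ and only the non-zero classes just
described for $q\in Q_{1-i};$ if $q$ lies in both sets, keep all of
these classes. Each summand in the lemma is a non-negative and
non-decreasing function of $N(q,x),$ and $x^2+y^2\ge(x+y)^2/2.$
Therefore
\begin{multline*}
\sum_{q\in Q_i}\Lambda(q)
\Bigl(\frac{f_\ell(q)^2}{|\ell|+W}-\frac{f_\ell(q)}{W}\Bigr)
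+\sum_{q\in Q_{1-i}}\Lambda(q)
\Bigl(\frac{e_\ell(q)^2}{2(|\ell|+W)}-\frac{e_\ell(q)}{W}\Bigr)\\
\le\sum_{(a,b)\in\ell}\log t(a,b)=\sum_q\Lambda(q)f_\ell(q).
\end{multline*}
Put
$$
f(q)=\frac1{|A'||B'|}\sum_\ell f_\ell(q),\qquad
e(q)=\frac1{|A'||B'|}\sum_\ell e_\ell(q).
$$
By (ii) we have $W\le\varepsilon|\ell|,$ so
$\sum_\ell(|\ell|+W)\le(1+\varepsilon)|A'||B'|.$ Summing over $\ell,$
using the Cauchy--Schwarz inequality for each $q,$ and rearranging,
we obtain
\begin{multline}
\label{eqn:main} \sum_{q\in Q_{1-i}}\Lambda(q)
\Bigl(\frac{e(q)^2}{2(1+\varepsilon)}-\frac{e(q)}{W}\Bigr)\\
\le\sum_{q\in Q_i}\Lambda(q)
\Bigl(f(q)-\frac{f(q)^2}{1+\varepsilon}+\frac{f(q)}{W}\Bigr)
+\sum_{q\notin Q_i}\Lambda(q)f(q).
\end{multline}
We estimate the three sums in turn.

Let $q\in Q_{1-i}$ and $u=u_{1-i}(q).$ By (i),
$$
u\ge e(q)\ge
u-\varepsilon\bigl(\alpha_{1-i}(q)+\beta_{1-i}(q)\bigr)
\ge(1-2\varepsilon)u.
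$$
Also $1/W\le\varepsilon\eta\le\varepsilon u.$ So the left-hand side
of~\eqref{eqn:main} is at least
$$
\Bigl(\frac{(1-2\varepsilon)^2}{2(1+\varepsilon)}-\varepsilon\Bigr)
S_{1-i}\ge0.46\,S_{1-i}.
$$

For the right-hand side, write $f=f(q)$ and $u=u_i(q).$ Since $t$
divides $a_i$ and $b_i,$ we have
$$
f\le\alpha_i(q)\beta_i(q)\le u^2.
$$
Put $y=\sqrt f$ and $z=\sqrt{\alpha_i(q)\beta_i(q)},$ so that
$y\le z\le1.$ Then $u\ge2z-z^2\ge2y-y^2,$ whence
$$
u^2-3f(1-f)\ge y^2\bigl((2-y)^2-3(1-y^2)\bigr)=y^2(2y-1)^2\ge0.
$$
As $1/W\le\varepsilon,$ it follows that
$$
f-\frac{f^2}{1+\varepsilon}+\frac fW\le f(1-f)+2\varepsilon f
\le\Bigl(\frac13+2\varepsilon\Bigr)u^2.
$$
Thus the sum over $q\in Q_i$ is at most $(1/3+2\varepsilon)S_i.$

If $q\notin Q_i,$ then $f(q)\le u_i(q)^2<\eta^2.$ Moreover,
by~\eqref{eqn:vt}, $f(p^j)=0$ for $j>(R+1)^2k_i(p).$
By~\eqref{eqn:Sk}, the last sum in~\eqref{eqn:main} is therefore at
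most
$$
\eta^2(R+1)^2\sum_p k_i(p)\log p
=\varepsilon^2\delta^2\sum_p k_i(p)\log p\le\varepsilon^2S_i.
$$
Since $1/3+2\varepsilon+\varepsilon^2<0.36,$ this
proves~\eqref{eqn:claim}.

Adding the two inequalities~\eqref{eqn:claim} gives $S_0=S_1=0.$
By~\eqref{eqn:Sk}, all the numbers $k_i(p)$ vanish, and then
by~\eqref{eqn:vt} every value of $t$ equals $1.$ But $E_i$ is
non-empty by (i), and by (ii) each set $\ell$ carries at least
$M\ge2$ different values of $t.$ This contradiction shows
that~\eqref{eqn:assume} is false. Theorem~\ref{thm:two}, and with it
Theorem~\ref{thm:main}, is proved.

\medskip

{\bf Remark}. For $r=s=1$ the same proof applies to finite sets $A,B$
of monic non-constant polynomials in one variable over any field.
Take $a_0=a,$ $a_1=a+1,$ and similarly for $B.$ Replace positive
integers by monic polynomials, primes by monic irreducible
polynomials, and logarithms of ring elements by degrees. In
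Lemma~\ref{lem:sieve}, list the distinct polynomials $t_j$ in order
of non-decreasing degree.

\section{Proof of Theorem~\ref{thm:prod}}

As in~\cite{GS}, we pass between product sets and quotient sets by
means of Ruzsa's triangle inequalities. The one needed here states
that
$$
|X/X|\cdot|Y|\le|XY|^2
$$
for finite sets $X,Y$ of non-zero complex numbers. Indeed, fix one
representation $z=x/x'$ with $x,x'\in X$ for each $z\in X/X.$ The map
$(z,y)\mapsto(xy,x'y)$ from $(X/X)\times Y$ to $XY\times XY$ is
injective, because the image determines $z,$ hence $x,$ and hence $y.$

Apply this with $(X,Y)=(A,B)$ and with $(X,Y)=(A+1,C).$ We get
$$
\frac{|AB|^2}{|B|}+\frac{|(A+1)C|^2}{|C|}\ge|A/A|+|(A+1)/(A+1)|,
$$
and the second bound of Theorem~\ref{thm:main} completes the proof.

\end{document}
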